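# MINIMAX PREDICTIVE RELATIVE ENTROPY LOSS AT EVERY SAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

We study the posterior predictive loss of a prior relative to Jeffreys' prior, with the supremum over the whole parameter space taken at each finite sample size. In every regular model the minimax loss satisfies an explicit bound involving the bottom of the spectrum of the Fisher metric, and it is approached by proper priors. The bound is asymptotically exact, uniformly in the amount of prediction, whenever the metric is complete, and also for a class of models with boundary. No equalizer prior and no uniformity of asymptotic expansions is assumed. Examples illustrate the theory, and one of them shows that the prior must in general be allowed to depend on the sample size.

**1. Introduction.** Sweeting, Datta and Ghosh [19] proposed selecting a nonsubjective prior by comparing its predictive relative entropy risk with that of Jeffreys' prior. For $n$ observations and $m$ predictions they multiply the difference in risk by

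$$c_{n,m}=2n(n+m)/m$$

and let $n\to\infty$. Their main result, Theorem 6.1 of [19], states that a prior is minimax and maximin for the limiting loss if it has constant loss, can be approximated by proper priors, satisfies a global boundedness condition and admits a higher-order expansion. That theorem verifies a candidate. It does not say whether a candidate exists or what the minimax loss is, and it gives no bound in finite samples.

Komaki [9] expressed the limiting loss through the Laplacian of the Fisher metric and deduced that Jeffreys' prior is asymptotically dominated under negative curvature. Aslan [1] and Hartigan [8] studied asymptotic minimaxity and admissibility through elliptic equations. The link between second-order minimaxity and principal eigenvalues goes back to Levit's work on estimation; see [12]. These analyses rest on local expansions. Exact results are available for transformation models [3, 14] and for special families; see, for example, [7, 13, 17]. For finite sample spaces, [4, 10] identify the minimax risk with a maximal conditional mutual information, without evaluating it in general.

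In the present paper we consider the exact minimax loss $W_{n,m}$ over all predictive densities. Let $\lambda$ be the bottom of the spectrum of the Fisher metric, with the boundary condition specified in Section 2. We prove that in every regular model

$$c_{n,m}W_{n,m}\le-\frac{4\lambda}{(1+2n^{-1/2})^2+4\lambda/n}\tag{1.1}$$

for all $m$ and all $n$ at which Jeffreys' predictive risk is finite. We also prove that $c_{n,m}W_{n,m}\to-4\lambda$, uniformly in $m$, if the metric is complete or the boundary is tame.

The paper is arranged as follows. Section 2 defines the finite sample game and shows that proper priors suffice. Section 3 gives an elementary inequality, which is used in Section 4 to bound the predictive information of every prior from below. Section 5 constructs priors attaining this bound asymptotically. The main theorem and some examples are in Section 6, and Section 7 records what remains open.

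Three features of the result deserve mention. First, (1.1) needs only one derivative of the model and involves no expansion. Second, it applies to the entire parameter space, including regions where the sample is too small for large sample approximations to hold. Third, the priors we obtain depend on $n$ and $m$, and Example 6.4 shows that this cannot be avoided. In that example no prior satisfies the hypotheses of Theorem 6.1 of [19].

**2. Posterior predictive loss in finite samples.** Let $X_1,X_2,\ldots$ be independent with density $f(x|\theta)$ with respect to a $\sigma$-finite measure $\mu$, where $\Theta\subset\mathbb R^p$ is open and connected. Put $X=(X_1,\ldots,X_n)$ and $Y=(X_{n+1},\ldots,X_{n+m})$. Write $\xi_\theta=f(\cdot|\theta)^{1/2}$, and let $h(\theta,\theta')=\|\xi_\theta-\xi_{\theta'}\|$ be the Hellinger distance, the norm being that of $L^2(\mu)$. Let $i(\theta)$ be Fisher's information and $d\pi^J=|i(\theta)|^{1/2}d\theta$.

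Marginal and predictive densities under a prior $\tau$ are denoted by $p^\tau$, and under $\pi^J$ by $p^J$. We write $E^\theta$ for expectation given $\theta$, $E^\tau=\int E^\theta d\tau$ and $E^J=\int E^\theta d\pi^J$. The regret and the loss of a predictive density $\hat p$ are

$$d_{n,m}(\theta,\hat p)=E^\theta\log\frac{p(Y|\theta)}{\hat p(Y|X)},\qquad L_{n,m}(\theta,\hat p)=d_{n,m}(\theta,\hat p)-d_{n,m}(\theta,p^J).$$

We write $L_{n,m}(\theta,\pi)$ when $\hat p=p^\pi$, and define

$$W_{n,m}=\inf_{\hat p}\sup_{\theta\in\Theta}L_{n,m}(\theta,\hat p).$$

The following is assumed throughout.

A1. The density $f$ is positive, $\theta\mapsto\xi_\theta$ is continuously differentiable into $L^2(\mu)$, and $i(\theta)$ is nonsingular. There is an $n_0$ such that $p^J(X)<\infty$ a.s. and $d_{n,m}(\theta,p^J)<\infty$ for all $n\ge n_0$, $m\geq1$ and $\theta$.

From now on $n\ge n_0$. For a proper prior $\tau$ put $F_n=p^\tau(X)/p^J(X)$. This is a positive symmetric function of $X$ with $E^JF_n=1$. Let $K(a,b)=b\log(b/a)-b+a$, which is nonnegative and jointly convex. The *predictive information* of [19] is

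$$\zeta_{n,m}(\tau)=E^\tau\log\frac{p^\tau(Y|X)}{p^J(Y|X)}=E^JK(F_n,F_{n+m}).\tag{2.1}$$

By the chain rule for relative entropy and a telescoping sum,

$$\zeta_{n,m}(\tau)=\sum_{k=n}^{n+m-1}\zeta_{k,1}(\tau),\qquad\frac1{c_{n,m}}=\sum_{k=n}^{n+m-1}\frac1{2k(k+1)}.\tag{2.2}$$

For a nonzero, locally Lipschitz $u\in L^2(\pi^J)$ define

$$\mathcal R(u)=\int|\nabla u|^2d\pi^J\Big/\int u^2d\pi^J,\qquad|\nabla u|^2=i^{rs}\,\partial_ru\,\partial_su .$$

Let $\mathcal L$ be the class of such $u$ that are Lipschitz with respect to $h$, and set

$$\lambda=\inf_{u\in\mathcal L}\mathcal R(u).\tag{2.3}$$

The infimum over all $u$ is the bottom $\lambda_N$ of the Neumann spectrum, so $\lambda\ge\lambda_N$. The infimum over compactly supported $u$ is the bottom $\lambda_D$ of the Dirichlet spectrum. If the Fisher metric is complete, then multiplication by slowly varying cutoff functions of the distance gives $\lambda_N=\lambda_D$.

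The next lemma is a version of the conditional regret-capacity theorem [4, 10] for the present loss.

LEMMA 2.1. *We have $W_{n,m}=-\inf_\tau\zeta_{n,m}(\tau)$. For every $\varepsilon>0$ there is a proper prior $\pi$ such that*

$$\sup_\theta L_{n,m}(\theta,\pi)\le W_{n,m}+\varepsilon,\qquad\zeta_{n,m}(\pi)\le-W_{n,m}+\varepsilon,\qquad\int|L_{n,m}(\theta,\pi)-W_{n,m}|\,d\pi\le3\varepsilon.$$

PROOF. We drop the subscripts and put $\gamma=\inf\zeta$. This is finite, since the point mass $\delta_\theta$ has $\zeta(\delta_\theta)=d(\theta,p^J)$. If $\zeta(\tau)<\infty$, then writing $\log(p^J/\hat p)=\log(p^J/p^\tau)+\log(p^\tau/\hat p)$ gives

$$\int L(\theta,\hat p)\,d\tau\ge-\zeta(\tau),\tag{2.4}$$

with equality for $\hat p=p^\tau$. Hence $W\ge-\gamma$.

By (2.1) and Fatou's lemma, $\zeta$ is convex and lower semicontinuous in total variation. Ekeland's variational principle [6] therefore provides a proper prior $\pi$ with $\zeta(\pi)\le\gamma+\varepsilon$ and $\zeta(\tau)\ge\zeta(\pi)-\varepsilon\|\tau-\pi\|_{TV}$ for all $\tau$. Fix $\theta$ and put $\pi_t=(1-t)\pi+t\delta_\theta$. Then $\zeta(\pi_t)<\infty$, and (2.4) gives

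$$-\zeta(\pi)+\varepsilon t\ge-\zeta(\pi_t)\ge-(1-t)\zeta(\pi)+tL(\theta,\pi_t).$$

Thus $L(\theta,\pi_t)\le-\gamma+\varepsilon$. As $t\to0$ we have $p^{\pi_t}(y|x)\to p^\pi(y|x)$, so Fatou's lemma applied to the regret yields $L(\theta,\pi)\le-\gamma+\varepsilon$. It follows that $W=-\gamma$. The last assertion holds because $L(\cdot,\pi)-W$ is at most $\varepsilon$ and has $\pi$-mean at least $-\varepsilon$. □

Such a prior is thus nearly minimax, nearly maximin and, on average, nearly impartial.

**3. An inequality for relative entropy.** For $x>0$ and $y\ge0$ let

$$\kappa(x,y)=\tfrac12K(x^2,y^2)=y^2\log(y/x)-\tfrac12(y^2-x^2).$$

The inequality $\log(y/x)\ge1-x/y$ gives

$$(y-x)^2\le2\kappa(x,y).\tag{3.1}$$

However, $\kappa(x,y)\sim(y-x)^2$ as $y\to x$, so relying on (3.1) would lose a factor of two in (1.1). To recover it we replace the identity function by

$$\rho(x)=\frac13+\frac{4x^2}{3(1+x)}=x+\frac{(x-1)^2}{3(1+x)},\qquad\rho_a(x)=a\rho(x/a),$$

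with a suitably chosen scale $a>0$.

THEOREM 3.1. *Let $U>0$ and $U'\ge0$ be bounded random variables, and suppose that $E\{U^2/(a+U)^2\}=1/4$. Then*

$$[E\{\rho_a(U')-\rho_a(U)\}]^2\le E\kappa(U,U').$$

*Furthermore, $\{\rho_a(y)-\rho_a(x)\}^2\le4\kappa(x,y)$ for all $a,x>0$ and $y\geq0$.*

The proof uses two lemmas. Write $r=y/x$, $z=x/(1+x)$ and

$$D=x\{\rho(r)-1\}=\frac{2(y-x)(2y+x)}{3(x+y)},\qquad\omega=\omega(x,r)=\frac{rx}{1+rx}\cdot\frac{2r}{1+2r}.$$

Note that $\omega\in[0,1)$ is nondecreasing in both $x$ and $r$. Clearing denominators verifies that $\rho(y)-\rho(x)=D\{\omega+2z(1-\omega)\}$. By convexity of the square,

$$\{\rho(y)-\rho(x)\}^2\le D^2\Lambda(\omega),\qquad\Lambda(\omega)=\omega+4z^2(1-\omega).\tag{3.2}$$

The function $\Lambda$ is nonincreasing if $x\ge1$ and nondecreasing if $x\le1$.

LEMMA 3.1. *We have $D^2\le\kappa(x,y)$. If $x\le1$ and $y\ge x$, then also $\omega D^2\le\frac23\kappa(x,y)$.*

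PROOF. By continuity we may take $y>0$. With $v=(y-x)/(y+x)$,

$$\frac\kappa{y^2}=2\operatorname{artanh}v-\frac{2v}{(1+v)^2},\qquad\frac{D^2}{y^2}=\frac{4v^2(3+v)^2}{9(1+v)^2}.$$

The difference vanishes at $v=0$ and has derivative $8v^3(2+v)^2/\{9(1-v)(1+v)^3\}$, which has the sign of $v$. This proves the first assertion.

In the second, $v\ge0$ and $\omega\le\omega(1,r)=(1+v)^2/(3+v)$, so $\omega D^2/y^2\le\frac43v^2(1+v/3)$. The series for $\operatorname{artanh}$ gives

$$\frac\kappa{y^2}\ge2v^2\Big\{\frac v3+\phi(v)\Big\},\qquad\phi(v)=\frac{2+v}{(1+v)^2}+\frac{v^3}5+\frac{v^5}7 .$$

It remains to show that $\phi\ge1$ on $[0,1]$. On $[0,\frac12]$ the first term is at least $10/9$. On $[\frac12,1]$ the convex function $\phi$ lies above its tangent at $4/5$. This tangent exceeds 1 there, because $\phi(4/5)>1.013$ and $0<\phi'(4/5)<0.03$. □

LEMMA 3.2. *For each real $t$ there is an $\omega_t\in[0,1]$, not depending on $x$ or $y$, such that for all $x>0$ and $y\ge0$,*

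$$2t\{\rho(y)-\rho(x)\}\le\kappa(x,y)+t^2\Lambda(\omega_t).\tag{3.3}$$

PROOF. We may take $t\neq0$. Fix $x$ and put $\Phi(y)=2t\{\rho(y)-\rho(x)\}-D^2$. This tends to $-\infty$ as $y\to\infty$, so it has a maximizer on $[0,\infty)$. By (3.2), $\Phi\le t^2\Lambda(\omega)$. In view of Lemma 3.1, it suffices to find a maximizer at which

$$\omega\ge\omega_t\ \text{ if }x\ge1,\qquad\omega\le\omega_t\ \text{ if }x\le1.\tag{3.4}$$

For $y>0$,

$$\Phi'(y)=2x\rho'(r)\{1+t\sigma-\rho(r)\},\qquad\sigma=\frac{\rho'(rx)}{x\rho'(r)}.$$

The function $\rho'(y)=\frac43\{1-(1+y)^{-2}\}$ is concave and vanishes at 0. Hence $\sigma\le1$ if $x\ge1$, and $\sigma\ge1$ if $x\le1$. Define $r_t\ge0$ by $\rho(r_t)=\max(1+t,\frac13)$, and put $\bar\omega=\omega(1,r_t)$.

Suppose first that $t<0$, and take $\omega_t=\bar\omega$. If $x\ge1$, then $\Phi'\ge0$ for $r<r_t$, so some maximizer has $r\ge r_t$. If $x\le1$, then $\Phi'\le0$ for $r>r_t$, so some maximizer has $r\le r_t$. In both cases (3.4) follows from the monotonicity of $\omega$.

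Next suppose that $t>0$, and take $\omega_t=\min(\bar\omega,\frac23)$. Since $\Phi'>0$ on $(0,x]$, a maximizer has $r>1$ and $\rho(r)=1+t\sigma$. Put $s=1/r$ and $s_t=1/r_t$. Then $s\ge s_t$ if $x\ge1$, and $s\le s_t$ if $x\le1$. In terms of $s$ and $\omega$, the equation $\Phi'=0$ reads $t=\mathcal T(s,\omega)$, where

$$\mathcal T(s,\omega)=\frac{2(1-s)(2+s)(1+2s)}{3(1+s)^3(1-z')(2-z')},\qquad z'=\frac y{1+y}=\omega\Big(1+\frac s2\Big).$$

The case $x=1$ shows that $\mathcal T(s_t,\bar\omega)=t$. Both $\mathcal T$ and $\partial_s\log\mathcal T$ increase strictly with $\omega$. For $\omega\le\frac23$ and $0<s<1$, evaluation at $\omega=\frac23$ therefore gives

$$\partial_s\log\mathcal T\le\frac1{4-s}+\frac1{2+s}+\frac2{1+2s}-\frac3{1+s}=-\frac{2+16s-5s^2-4s^3}{(4-s)(2+s)(1+2s)(1+s)}<0.$$

If $x\ge1$ and $\omega<\omega_t$, we obtain the contradiction

$$t=\mathcal T(s,\omega)\le\mathcal T(s_t,\omega)<\mathcal T(s_t,\bar\omega)=t.$$

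If $x\le1$, $\bar\omega\le\frac23$ and $\omega>\bar\omega$, we obtain the contradiction

$$t=\mathcal T(s,\omega)>\mathcal T(s,\bar\omega)\ge\mathcal T(s_t,\bar\omega)=t.$$

Thus (3.4) holds in these cases.

In the remaining case $x\le1$ and $\omega_t=\frac23$, and we prove (3.3) directly. It is trivial for $y<x$. For $y\ge x$, (3.2) and Lemma 3.1 give

$$\{\rho(y)-\rho(x)\}^2\le4z^2D^2+(1-4z^2)\omega D^2\le\kappa\Lambda(\tfrac23),$$

which implies (3.3). □

PROOF OF THEOREM 3.1. By homogeneity take $a=1$. With $x=U$ the hypothesis says that $E(4z^2)=1$, so $E\Lambda(\omega_t)=1$ for every $t$. Take expectations in (3.3) and choose $t=E\{\rho(U')-\rho(U)\}$. The second assertion follows from (3.2) and Lemma 3.1, since $\Lambda\le4$. □

**4. A lower bound for the predictive information.** The following theorem is the central step. Its proof turns $F_n$ into a trial function for (2.3). Because $F_{n+1}$ is symmetric, the gradient of this trial function is controlled by the effect of one additional observation.

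THEOREM 4.1. *Under A1, $\lambda<\infty$, and every proper prior $\tau$ satisfies*

$$\zeta_{n,1}(\tau)\ge\frac{2\lambda}{(n+2\sqrt n)^2+4n\lambda}.$$

PROOF. We may suppose that $\zeta=\zeta_{n,1}(\tau)$ is finite, as it is for a point mass. Fix $M>0$ and put

$$G=\min(F_n^{1/2},M),\qquad G'=\min(F_{n+1}^{1/2},M),\qquad e(\theta)=E^\theta\kappa(G,G').$$

The function $\kappa$ decreases when either argument moves toward the other. Hence (2.1) gives

$$\int e\,d\pi^J\le\zeta/2.\tag{4.1}$$

Define

$$w(\theta)=\min_{a>0}E^\theta\rho_a(G).$$

We have $\partial_a\rho_a(x)=\frac13-\frac43x^2/(a+x)^2$ and $G>0$. The minimum is therefore attained at the unique $a=a(\theta)$ with $E^\theta\{G^2/(a+G)^2\}=1/4$. Since $\rho(x)\geq x$ and $\rho_a(x)\to\frac43x$ as $a\to0$,

$$E^\theta G\le w(\theta)\le\tfrac43E^\theta G,$$

so $w$ is a nonzero element of $L^2(\pi^J)$. The oscillation of $\rho_a(G)$ is at most $4M/3$ for every $a$, and the total variation distance between the laws of $X$ under $\theta$ and $\theta'$ is at most $\sqrt n\,h(\theta,\theta')$. Consequently $w\in\mathcal L$.

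Let $\theta$ be a point at which $w$ is differentiable, and fix $a=a(\theta)$. The function $\theta'\mapsto E^{\theta'}\rho_a(G)$ touches $w$ from above at $\theta$, so the two have the same gradient there. Choose a direction of unit Fisher length and let $s$ be the corresponding score, so that $E^\theta s=0$ and $E^\theta s^2=1$. The derivative of $w$ in this direction is $E^\theta\{\rho_a(G)S\}$, where $S=\sum_{j\le n}s(X_j)$.

Put $V=\rho_a(G')-\rho_a(G)$. Since $G'$ is symmetric in $X_1,\ldots,X_{n+1}$, and $G$ is independent of $X_{n+1}$,

$$E^\theta\{\rho_a(G)S\}=nE^\theta\{Vs(X_{n+1})\}-E^\theta(VS).\tag{4.2}$$

Conditioning on $X_{n+1}$ does not change the law of $G$. Theorem 3.1 therefore applies conditionally and yields

$$\{E^\theta(V|X_{n+1})\}^2\le E^\theta\{\kappa(G,G')|X_{n+1}\}.$$

It also yields $E^\theta V^2\le4e(\theta)$. Applying the Cauchy–Schwarz inequality to both terms of (4.2), we find that

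$$|\nabla w|^2\le(n+2\sqrt n)^2e(\theta)\quad\text{a.e.}\tag{4.3}$$

In particular, $\lambda<\infty$.

It remains to bound $\int w^2d\pi^J$ from below. Let $G_j$ be $G$ with $X_j$ replaced by $X_{n+1}$. By symmetry $(G_j,G')$ has the law of $(G,G')$. The Efron–Stein inequality [18] and (3.1) give

$$\operatorname{Var}^\theta G\le\tfrac12\sum_{j\le n}E^\theta(G-G_j)^2\le2nE^\theta(G-G')^2\le4ne(\theta).$$

Hence, by (4.1),

$$\int w^2d\pi^J\ge\int(E^\theta G)^2d\pi^J\ge E^JG^2-2n\zeta.$$

Combining this with (2.3), (4.1) and (4.3), we have

$$\lambda(E^JG^2-2n\zeta)\le\tfrac12(n+2\sqrt n)^2\zeta.$$

Finally, $E^JG^2\to1$ as $M\to\infty$, and the theorem follows. □

**5. Asymptotic behavior of the predictive information.** For the converse we need two further conditions, both of which concern one parameter value at a time.

A2. For each $\theta$ and each neighborhood $O$ of $\theta$ there is a bounded vector statistic $T(X_1)$ with $\inf_{\theta'\notin O}|E^{\theta'}T-E^\theta T|>0$.

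A3. For some probability density $p_0$ on samples of size $n_0$, the statistic $H=\min(1,p_0/p^J)$ of $(X_1,\ldots,X_{n_0})$ is such that $E^\theta\log(1/H)$ is locally bounded.

Condition A2 holds if weak convergence of the sampling distributions implies convergence of the parameters, which is the soundness condition of Clarke and Barron [5]. Note that $E^JH\le1$.

We call $B\subset\Theta$ *tame* if there is a measurable $B'\supset B$ with the following properties.

T1. $E^\theta\log(1/H)$ is bounded on $B'$.

T2. Every $h$-ball in $B'$ can be covered by a fixed number of balls of half its radius.

T3. For some bounded vector statistic $T(X_1)$, the sets $\{E^\theta T:\theta\in B\}$ and $\{E^\theta T:\theta\notin B'\}$ are a positive distance apart.

Compact sets are tame. To see this, take $B'$ to be a compact neighborhood of $B$. By A1 and A2, $h$ is comparable to Euclidean distance on $B'$, which gives T2. Condition T3 follows from A2 by a finite covering, and T1 follows from A3. The same facts show that compactly supported Lipschitz functions belong to $\mathcal L$. Hence $\lambda_N\le\lambda\le\lambda_D$.

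THEOREM 5.1. *Assume A1–A3, and let $u\in\mathcal L$ vanish outside a tame set $B$. For every $\varepsilon>0$ there is a proper prior $\tau$, concentrated on $B$, such that*

$$\limsup_{n\to\infty}\ \sup_{m\ge1}\ c_{n,m}\zeta_{n,m}(\tau)\le4\mathcal R(u)+\varepsilon.$$

We prove this through three lemmas. In them the sample size is $k\ge2n_0$, and $C$ and $C_b$ denote constants not depending on $k$.

LEMMA 5.1. *There are estimators $\hat\theta_k$ and events $A_k$, based on $X_1,\ldots,X_k$, such that for every $b\ge0$,*

$$\sup_{\theta\in B}P^\theta(A_k^c)\le Ce^{-k/C},\qquad E^J[\{1+\sqrt k\,h(\theta,\hat\theta_k)\}^b;A_k]\le C_b.$$

PROOF. Under T2, the theorem of Le Cam and Birgé [2, 11] provides estimators with $P^\theta\{\sqrt k\,h(\theta,\hat\theta_k)>t\}\le Ce^{-t^2/C}$ for all $\theta\in B'$ and $t>0$.

By T1 and Jensen's inequality, we can choose $\eta>0$ such that $E^\theta H\ge2\eta$ on $B'$ and the distance in T3 exceeds $3\eta$. In particular, $\pi^J(B')<\infty$. Let $\bar H$ be the average of $H$ over $\lfloor k/n_0\rfloor$ disjoint blocks, and let $\bar T$ be the sample mean of $T$. Let $A_k$ be the event that $\bar H\ge\eta$ and $\bar T$ lies within $\eta$ of $\{E^\theta T:\theta\in B\}$. The first assertion is Hoeffding's inequality.

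For $\theta\notin B'$, we use $1\{\bar H\ge\eta\}\le\bar H/\eta$, symmetry, and Hoeffding's inequality conditionally on the first block. This gives

$$P^\theta(A_k)\le\eta^{-1}E^\theta[H;|\bar T-E^\theta T|\ge2\eta]\le Ce^{-k/C}E^\theta H.$$

Since $h\le\sqrt2$ and $E^JH\le1$, the second assertion follows by integrating separately over $B'$ and its complement. □

Now let $d\tau=g\,d\pi^J$ be a proper prior with $g=v^{12}$, where $v\ge0$ is $h$-Lipschitz and vanishes outside $B$. Then $g$ is bounded and $h$-Lipschitz. Let $\nu[\cdot]$ denote posterior expectation under $\pi^J$ given $X_1,\ldots,X_k$, so that $F_k=\nu[g]$. Put

$$\bar f=\nu[\xi_\theta^2],\qquad R=F_{k+1}/F_k-1,\qquad Z_k=\int K(1,1+R)\bar f\,d\mu,$$

where $R$ is regarded as a function of $X_{k+1}$. Then $\zeta_{k,1}(\tau)=E^\tau Z_k$. Define also

$$a=\sqrt k\,(g/F_k-1),\qquad\delta=\sqrt k\,(\xi_\theta-\nu[\xi_\theta]),\qquad\beta=\nu[\xi_\theta]^2/\bar f.$$

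We have $\sqrt k\,R\bar f=\nu[a\xi_\theta^2]$, $\nu[a]=0$ and $1-\beta=\nu[\delta^2]/(k\bar f)$. Expanding $\xi_\theta^2$ and using the Cauchy–Schwarz inequality, we obtain

$$\big|kR\bar f^{1/2}-2\beta^{1/2}\nu[a\delta]\big|^2\le(1-\beta)\nu[a^2\delta^2].\tag{5.1}$$

Since $K(1,1+R)\le R^2$, it follows that

$$k^2Z_k\le5\nu[a^2\|\delta\|^2].\tag{5.2}$$

LEMMA 5.2. *The variables $k^2Z_k$ are uniformly integrable under $P^\tau$.*

PROOF. Let $N_k=A_k^c\cup\{F_k<k^{-5}\}$. By Lemma 5.1,

$$P^\tau(N_k)\le Ce^{-k/C}+k^{-5}E^J[1;A_k]\le Ck^{-5}.$$

Let $H^*$ be the larger of the values of $H$ on the first two blocks. Since $F_{k+1}\le\sup g$,

$$Z_k\le C+\log(1/H^*)+\log^+(H^*/F_k).$$

By independence and T1, $E^\theta\log^2(1/H^*)\le\{E^\theta\log(1/H)\}^2\le C$ on $B$. Also $E^\tau(H^*/F_k)=E^JH^*\le2$. Hence $E^\tau Z_k^2\le C$, and so $E^\tau[k^2Z_k;N_k]\le Ck^{-1/2}$.

Off $N_k$, put $e=\sqrt k\,h(\theta,\hat\theta_k)$ and $\tilde e=1+e+\nu[e^{12}]^{1/12}$. Then $\|\delta\|\le\tilde e$, and Minkowski's inequality gives $|v-F_k^{1/12}|\le Ck^{-1/2}\tilde e$. As $k^{-5}\le F_k\le C$,

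$$|a|\le C\{F_k^{-1/12}\tilde e+k^{-11/2}F_k^{-1}\tilde e^{12}\}\le CF_k^{-1/12}\tilde e^{12}.$$

Therefore, by (5.2) and Lemma 5.1,

$$E^\tau[(k^2Z_k)^2;N_k^c]\le CE^J[F_k^{2/3}(1+e)^{52};A_k]\le C.$$

The two bounds together prove the lemma. □

LEMMA 5.3. *Let $\theta_0$ be the true parameter, drawn from $\tau$. Then $2k^2Z_k\to|\nabla\log g(\theta_0)|^2$ in $P^\tau$-probability.*

PROOF. Almost surely, $g$ is positive and differentiable at $\theta_0$. By Lemma 5.1, every posterior moment of $\sqrt k\,h(\theta,\theta_0)$ is bounded in probability. By A2, the posterior mass outside a compact neighborhood of $\theta_0$ therefore tends to zero.

On that neighborhood the Bernstein–von Mises theorem ([20], Theorem 10.1) applies. It requires differentiability in quadratic mean with nonsingular information, uniformly consistent tests, and a prior density continuous and positive at $\theta_0$. These are supplied by A1 and A2. Thus the posterior law of $\sqrt k(\theta-\theta_0)$, after a shift that is bounded in probability, converges in total variation to that of $N\sim N_p(0,i(\theta_0)^{-1})$.

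Let $b$ and $\dot\xi$ be the derivatives of $\log g$ and $\xi_\theta$ at $\theta_0$. The increments of $g$ and $\xi_\theta$ are asymptotically linear and are bounded by $Ch(\theta,\theta_0)$. Hence the posterior law of $(a,\delta)$ converges, with all moments, to that of $(b^TN,\dot\xi^TN)$ in $\mathbb R\times L^2(\mu)$. The following limits therefore hold in probability:

(i) $\nu[a\delta]\to\dot\xi^Ti^{-1}b$ in $L^2(\mu)$;

(ii) $\nu[a^2\delta^2]$ converges in $L^1(\mu)$;

(iii) $\bar f\to f(\cdot|\theta_0)$ in $L^1(\mu)$, and $\beta\to1$ in $P^{\theta_0}$-measure.

By (5.1), $kR\bar f^{1/2}\to2\dot\xi^Ti^{-1}b$ in $L^2(\mu)$, and the squared norm of this limit is $b^Ti^{-1}b$. In particular, $R\to0$ in $P^{\theta_0}$-measure. The ratio $K(1,1+R)/R^2$ is bounded and tends to $\frac12$ as $R\to0$, which completes the proof. □

PROOF OF THEOREM 5.1. We may assume that $u\ge0$ and $\mathcal R(u)<\infty$. Put $u_\eta=\min(u,u^6/\eta^5)$. Then $u_\eta^{1/6}$ is $h$-Lipschitz, and $\mathcal R(u_\eta)\to\mathcal R(u)$ as $\eta\to0$ by dominated convergence. Take $g\propto u_\eta^2$ with $\eta$ small. Lemmas 5.2 and 5.3 give

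$$2k^2\zeta_{k,1}(\tau)\to\int|\nabla\log g|^2d\tau=4\mathcal R(u_\eta).$$

By (2.2), $c_{n,m}\zeta_{n,m}(\tau)$ is a weighted average of the numbers $2k(k+1)\zeta_{k,1}(\tau)$ with $k\ge n$. The result follows. □

**6. Minimax and maximin priors.** We say that the model has *tame boundary* if every set that has an $\varepsilon$-neighborhood of finite $\pi^J$-measure, in the metric $h$ and for some $\varepsilon>0$, is tame. We can now state the main result.

THEOREM 6.1.

(a) *Assume A1. For all $n\ge n_0$ and $m\ge1$,*

$$c_{n,m}W_{n,m}=-c_{n,m}\inf_\tau\zeta_{n,m}(\tau)\le-\frac{4\lambda}{(1+2n^{-1/2})^2+4\lambda/n}.\tag{6.1}$$

*If $\lambda>0$, there is a proper prior $\pi_{n,m}$ for which $c_{n,m}L_{n,m}(\theta,\pi_{n,m})$ is at most the right-hand side of (6.1) at every $\theta\in\Theta$.*

(b) *Assume A1–A3. Then $\liminf_n\inf_mc_{n,m}W_{n,m}\ge-4\lambda_D$.*

(c) *Assume A1–A3. Suppose that the Fisher metric is complete (or, more generally, that $\lambda=\lambda_D$), or that $\pi^J$ is finite, or that the model has tame boundary. Then*

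$$\lim_{n\to\infty}\ \sup_{m\ge1}\,|c_{n,m}W_{n,m}+4\lambda|=0.$$

PROOF. (a) Let $b_n$ be the denominator in (6.1), which decreases with $n$. Theorem 4.1 gives $\zeta_{k,1}(\tau)\ge2\lambda/(k^2b_n)$ for all $k\ge n$. Sum over $k$ using (2.2), and apply Lemma 2.1. When $\lambda>0$ the inequality in (6.1) is strict, since $k^2<k(k+1)$. Lemma 2.1 with small $\varepsilon$ then provides $\pi_{n,m}$.

(b) Apply Theorem 5.1 to compactly supported $u$, and use Lemma 2.1.

(c) If $\lambda=\lambda_D$, combine (a) and (b). If $\pi^J$ is finite, then $\lambda=0$, and normalized Jeffreys' prior has zero predictive information, so $W_{n,m}=0$.

Finally, suppose that the boundary is tame, and let $u\in\mathcal L$ have $\mathcal R(u)<\infty$. The function $(|u|-\eta)_+$ vanishes outside $\{|u|>\eta\}$. Some $\varepsilon$-neighborhood of this set lies in $\{|u|>\eta/2\}$, which has finite measure, so the set is tame. Since $\mathcal R\{(|u|-\eta)_+\}\to\mathcal R(u)$ as $\eta\to0$, Theorem 5.1 and (a) give the result. □

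Jeffreys' prior has zero loss, so the theorem has the following consequence.

COROLLARY 6.1. *Assume A1. If $\lambda>0$, then for every $n\ge n_0$ and $m\geq1$ Jeffreys' prior is dominated by a proper prior, with a gain bounded away from zero over $\Theta$. Under the conditions of Theorem 6.1(c), $c_{n,m}W_{n,m}\to0$, so that Jeffreys' prior is asymptotically minimax, if and only if $\lambda=0$.*

For instance, suppose that the metric is smooth, complete and simply connected, with sectional curvatures at most $-b^2<0$. McKean's theorem [15] gives $\lambda\ge(p-1)^2b^2/4$. For such models with $p\ge2$, the asymptotic domination in Theorem 3 of [9] becomes uniform domination in finite samples.

We next relate our result to that of [19]. For a smooth prior $\pi=e^\phi\pi^J$, the limiting loss derived there can be written, as in [9], in the form

$$L(\theta,\pi)=2\Delta\phi+|\nabla\phi|^2=4e^{-\phi/2}\Delta e^{\phi/2},\tag{6.4}$$

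where $\Delta$ is the Laplacian of the Fisher metric. The boundedness condition of [19] requires that, for every sequence $(m_n)$,

$$\limsup_n\ c_{n,m_n}\sup_\theta L_{n,m_n}(\theta,\pi)<\infty.\tag{6.5}$$

COROLLARY 6.2. *Assume A1–A3 and $\lambda=\lambda_D$. Any prior satisfying the hypotheses of Theorem 6.1 of* [19] *has constant limiting loss $-4\lambda$.*

PROOF. Let $c$ be the constant. By (6.2) of [19], $-c$ is a limit of quantities $\liminf_nc_{n,m_n}\zeta_{n,m_n}(\tau)$. Each is at least $4\lambda$ by (6.1), so $c\le-4\lambda$. By Theorem 4.1 of [19], the normalized loss converges to $c$ uniformly on compact sets. Integrating against the compactly supported priors of Theorem 5.1 and using (2.4) gives $c\ge-4\lambda_D$. □

EXAMPLE 6.1. Gamma model with unknown shape and mean. Let $\alpha$ be the shape and $\eta$ the logarithm of the mean. The family is sound. For $n\geq2$, integration over $\eta$ and Stirling's formula bound $|\log p^J(x)|$ by $C(1+\sum|\log x_j|+|\log t|)$, where $t$ is the logarithm of the ratio of the arithmetic and geometric means. Thus A1–A3 hold with $n_0=2$.

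The metric is $ds^2+\alpha\,d\eta^2$, where $ds^2=\{\psi'(\alpha)-1/\alpha\}d\alpha^2$ and $\psi'$ is the trigamma function. Since $\frac12<\alpha^2\psi'(\alpha)-\alpha<1$, it is complete, and

$$\Delta s=\tfrac12\{\alpha^2\psi'(\alpha)-\alpha\}^{-1/2}\ge\tfrac12,$$

with limit $\frac12$ as $\alpha\to0$. For compactly supported $u$, integration by parts gives

$$\tfrac12\int u^2d\pi^J\le-2\int u\,\partial_su\,d\pi^J.$$

Hence $\lambda\ge1/16$. Equality follows by taking $u=\alpha^{-1/4}\chi_1(s)\chi_2(\eta)$, where $\chi_1$ is a wide bump supported on small $\alpha$ and $\chi_2$ is a much wider bump.

Therefore $c_{n,m}W_{n,m}\to-1/4$. Moreover, for all $n\ge2$ and $m\ge1$, some proper prior satisfies

$$\sup_\theta L_{n,m}(\theta,\pi)\le-\frac{m}{(n+m)\{8(\sqrt n+2)^2+2\}}.$$

EXAMPLE 6.2. Multivariate normal model. For $N_q(\mu,\Sigma)$ the metric is homogeneous and hence complete. We use the coordinates $(\psi,\beta,\mu)$ of Example 6.4 of [19], with $\ell_j=\log\psi_j$. The metric is block diagonal, its $\ell$-block is $2\sum d\ell_j^2$, and

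$$d\pi^J\propto\exp\Big\{\sum_j(2j-q)\ell_j\Big\}d\ell\,d\beta\,d\mu.$$

The function $u=\exp\{-\frac12\sum(2j-q)\ell_j\}$ satisfies $\Delta u=-\lambda_1u$, where

$$\lambda_1=\tfrac18\sum_j(2j-q)^2=q(q^2+2)/24.$$

The prior $\pi_1=u^2\pi^J$ is Lebesgue measure in these coordinates. For compactly supported $\chi$,

$$\mathcal R(u\chi)=\lambda_1+\int|\nabla\chi|^2d\pi_1\Big/\int\chi^2d\pi_1.$$

The block for the row $\beta^{(j)}$ depends only on $\ell$ and earlier rows, and the block for $\mu$ depends only on $(\ell,\beta)$. The last term can therefore be made arbitrarily small by taking a product of bumps with successively larger widths in $\ell,\beta^{(2)},\ldots,\beta^{(q)},\mu$. Hence $\lambda=\lambda_1$, and $c_{n,m}W_{n,m}\to-q(q^2+2)/6$.

It is conjectured in [19] that the prior $|\Sigma|^{-(q+1)/2}$, whose limiting loss is $-q/2$, is minimax. This is false for $q\ge2$. The prior $\pi_1$ has limiting loss $-q(q^2+2)/6$. It was set aside in [19] as violating (6.5). However, it is the right Haar measure of the transitive triangular affine group, so its loss is constant in $\theta$ for each $n>q$ and $m$, and (6.5) does hold. The minimaxity of $\pi_1$ is already known from invariance theory [3, 14]; see also [17].

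EXAMPLE 6.3. A model with boundary. Let each observation consist of a Bernoulli variable and an independent normal variable, with all three parameters unknown. The metric is the product of an interval of length $\pi$ and the metric of Example 6.2 with $q=1$. Thus $\lambda_D=1+\frac18$. On the other hand, $\lambda=\lambda_N=\frac18$, as is seen by using functions of the normal parameters alone.

Hellinger balls of a given radius have volume bounded below. A set with an $\varepsilon$-neighborhood of finite volume is therefore covered by finitely many small balls, so it lies in $(0,1)\times K$ with $K$ compact. Such a set is tame, since on it $h$ is comparable to Euclidean distance after the arcsine transformation, and T1 and T3 reduce to the normal model. Hence $c_{n,m}W_{n,m}\to-\frac12$. The Dirichlet value $-\frac92$ is not the minimax loss.

It is natural to ask whether a single smooth prior, such as one obtained from an eigenfunction in (6.4), can always replace the priors $\pi_{n,m}$. The last example shows that it cannot. The oscillating coordinates in it are borrowed from Nash's construction [16].

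EXAMPLE 6.4. A complete model with no fixed minimax prior. Let $\Theta$ be the parameter space of the univariate normal family, with Fisher metric $g_0$. Choose points $o_1,o_2,\ldots$ at mutual distances greater than 8. Use normal coordinates $(x,y)$ about $o_j$, with radius $r$, and let $B_j=\{r\le1\}$.

Let $\varphi:\Theta\to\Theta$ be the identity outside the discs $\{r\le2\}$. On each disc let it be the same smooth radial map, sending $B_j$ to $o_j$ and strictly increasing in $r$ beyond $B_j$. Let $\chi(r)$ be smooth, equal to 1 for $r\le2$ and to 0 for $r\ge3$. For constants $\varepsilon_j\in(0,1]$ to be chosen, put

$$b(\theta)=\varepsilon_j\chi(r)\Big(x,\ y,\ \cos\frac x{\varepsilon_j},\ \sin\frac x{\varepsilon_j},\ \cos\frac y{\varepsilon_j},\ \sin\frac y{\varepsilon_j}\Big)$$

near $o_j$, and $b=0$ elsewhere. An observation consists of a normal variable with parameter $\varphi(\theta)$ and an independent $N_6(b(\theta),I)$ vector.

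The Fisher metric $\varphi^*g_0+|db|^2$ lies between two multiples of $g_0$ that do not depend on the $\varepsilon_j$. It is therefore complete, with $\lambda>0$. On $B_j$ it equals $(1+\varepsilon_j^2)(dx^2+dy^2)$. The model is smooth and sound. Since $\varphi$ moves points by a bounded distance, $p^J$ is at most a constant multiple of Jeffreys' marginal density for the univariate normal family. Hence A1–A3 hold.

Let $\pi=e^\phi\pi^J$, with $\phi$ twice continuously differentiable, satisfy the first-order expansion

$$E^\theta\log\{p^\pi(X)/p^J(X)\}\to\phi(\theta),$$

as is required in [19]. Suppose that the limiting loss (6.4) is at most $-\eta<0$ everywhere. We show that, for a choice of $(\varepsilon_j)$ not depending on $\pi$, condition (6.5) fails.

By (6.4), $\phi+\eta r^2/8$ is superharmonic on $B_j$. Comparing its means over the disc and its boundary gives a point $\theta_j\in B_j$ with $\phi(\theta_j)\le\bar\phi_j-\eta/16$, where $\bar\phi_j$ is the mean of $\phi$ over $B_j$.

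Let $\nu$ be Jeffreys' posterior given $X$, and let $O_n$ be the oscillation of the loglikelihood over $B_j$. Then $E^{\theta_j}O_n\le C(\sqrt n\,\varepsilon_j+n\varepsilon_j^2)$. Jensen's inequality gives $\nu[e^\phi]\ge\nu(B_j)\exp(\bar\phi_j-O_n)$, and so

$$\lim_{m\to\infty}L_{n,m}(\theta_j,\pi)=E^{\theta_j}\log\nu[e^\phi]-\phi(\theta_j)\ge\frac\eta{16}-E^{\theta_j}O_n+E^{\theta_j}\log\nu(B_j).\tag{6.6}$$

The loglikelihood ratio of the second component, relative to $\theta_j$, is bounded above by a variable $Z$ with $2Z\sim\chi_6^2$. Consequently

$$-\log\nu(B_j)\le O_n+\log(1+Ce^ZR_{j,n}).$$

Here $R_{j,n}$ is the integral over $B_j^c$, with respect to the volume of $g_0$, of the likelihood ratio of the first component at $\varphi(\theta)$ relative to $o_j$. It is independent of $Z$, and its law does not involve $(\varepsilon_j)$ or $\theta_j$.

Given the first $n_0$ observations, $R_{j,n}$ is a nonnegative martingale in $n$. It tends to zero a.s., because the mixture of the laws of the infinite sample over $\varphi(\theta)\ne o_j$ is singular with respect to its law under $o_j$. Also $E\log(1+R_{j,n_0})<\infty$ by the bound on $p^J$ above. Conditional uniform integrability and dominated convergence now give $E\log(1+Ce^ZR_{j,n})\to0$ as $n\to\infty$.

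Choose increasing $n_j\ge j$ for which this expectation is at most $1/j$, and then put $\varepsilon_j=1/n_j$. At $n=n_j$ the right-hand side of (6.6) tends to $\eta/16$. Since $c_{n,m}\ge2n$, condition (6.5) fails.

By Corollary 6.2, no prior in this model satisfies the hypotheses of Theorem 6.1 of [19]. More generally, no fixed prior admitting the expansions of [19] has normalized loss eventually bounded by a negative constant for all $\theta$ and $m$. Theorem 6.1 above nevertheless applies and gives the limit $-4\lambda<0$.

**7. Discussion.** We have bounded the minimax predictive loss at every sample size, and for every amount of prediction, by a spectral quantity of the Fisher metric. The leading constant is exact for all complete models satisfying A1–A3, for models with finite Jeffreys measure, and for models with tame boundary. The bound comes from the symmetry of the marginal likelihood, which is why it needs no uniformity at the boundary or at infinity.

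Some questions remain. If the metric is incomplete, the volume is infinite and the boundary is not tame, we have shown only that the limit points of $c_{n,m}W_{n,m}$ lie in $[-4\lambda_D,-4\lambda]$. We do not claim that the relative error of order $n^{-1/2}$ in (6.1) is optimal. Finally, the priors $\pi_{n,m}$ are obtained by a variational argument and are not explicit. It would be useful to compute them, and to characterize the models in which one fixed prior suffices.
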